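\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Pf}{Pf}

\title{The Fermi surface of the Gutzwiller projected Fermi sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
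\maketitle
\begin{abstract}
We prove that the Gutzwiller wave function has a sharp Fermi surface in every
dimension. This includes the fully projected state at every density below half
filling: at hole doping $\delta$, the quasiparticle weight of the unpolarized
state is at least $\delta^2$. The thermodynamic limit exists, is analytic in
the projection parameter, and has summable correlations for all even local
observables. The main step turns Gutzwiller's quasichemical approximation into
an inequality, which keeps the zeros of the norm away from full projection.
\end{abstract}

\section{Introduction}
Consider spin-$1/2$ fermions on $\Lambda=(\Z/L\Z)^d$. Put $N=L^d$, and view
$\Lambda^*=(2\pi/L)\Lambda$ as a subset of $\T^d=(\R/2\pi\Z)^d$.
Fix two Fermi seas $F_\up,F_\dn\subset\T^d$ whose boundaries have measure zero.
Their normalized Haar measures are denoted by $\rho_\up,\rho_\dn\in(0,1)$, and
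$\rho=\rho_\up+\rho_\dn$ is the density. Let $\Phi$ be the Slater determinant in
which the plane wave $e_k(x)=N^{-1/2}e^{\ii k\cdot x}$, $k\in\Lambda^*$, with
spin $\sigma$ is occupied exactly when $k\in F_\sigma$.
The Gutzwiller wave function is $g^D\Phi$, where
\[
 D=\sum_{x\in\Lambda}D_x,\qquad D_x=n_{x\up}n_{x\dn},\qquad
 n_{x\sigma}=c^\dagger_{x\sigma}c_{x\sigma}.
\]
At $g=0$ the operator $g^D$ projects onto configurations with no doubly
occupied site. The squared norm and the associated state are given by
\begin{equation}\label{eq:state}
 Z(t)=\ip{\Phi}{t^D\Phi}\quad\text{at }t=g^2,\qquad
 \omega_{g,L}(A)=\frac{\ip{\Phi}{g^DAg^D\Phi}}{Z(g^2)}.
\end{equation}

Given $k\in\Lambda^*$ and $\sigma$, let $\Phi^0$ and $\Phi^1$ be obtained from
$\Phi$ by making the orbital $(k,\sigma)$ empty and occupied, respectively. One
of the two is $\Phi$. The quasiparticle weight is the normalized overlap
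\begin{equation}\label{eq:weight}
 z_{\sigma,L}(k)=
 \frac{|\ip{g^D\Phi^1}{c^\dagger_{k\sigma}g^D\Phi^0}|^2}
      {\|g^D\Phi^1\|^2\,\|g^D\Phi^0\|^2},\qquad
 c^\dagger_{k\sigma}=\sum_xe_k(x)c^\dagger_{x\sigma}.
\end{equation}
It describes electron addition if $k\notin F_\sigma$ and electron removal if
$k\in F_\sigma$. Set
\begin{equation}\label{eq:kappa}
 \kappa=\Big(\sqrt{(1-\rho_\up)(1-\rho_\dn)}-\sqrt{\rho_\up\rho_\dn}\Big)_+^2,
 \qquad t_0=t_0(\rho_\up,\rho_\dn)=\frac{\kappa}{1-\kappa}.
\end{equation}
These constants are positive exactly when $\rho<1$. If also $\rho_\up=\rho_\dn$,
then $\kappa=(1-\rho)^2$.

\begin{theorem}[Sharp Fermi surface]\label{thm:main}
Let $d\ge1$ and $0\le g\le1$, and assume that $g>0$ or $\rho<1$. As
$L\to\infty$, the states $\omega_{g,L}$ converge on local observables to a state
$\omega_g$. There are continuous functions $b_\sigma,z_\sigma$ on $\T^d$ such that
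\[
 \omega_g(c^\dagger_{x\sigma}c_{y\sigma})
 =\int_{\T^d}e^{\ii k\cdot(y-x)}
 \big[b_\sigma(k)+z_\sigma(k)\mathbf1_{F_\sigma}(k)\big]\frac{dk}{(2\pi)^d}.
\]
The weights $z_{\sigma,L}$ converge to $z_\sigma$ uniformly in $k$, and
\begin{equation}\label{eq:lower}
 z_\sigma(k)\ge\max\Big\{\kappa,\ \frac{4g}{(1+g)^2}\Big\},\qquad k\in\T^d.
\end{equation}
\end{theorem}

Thus the momentum distribution jumps across the free Fermi surface and is
continuous elsewhere, and the jump equals the quasiparticle weight.

The wave function was introduced by \citet{G63} as a trial state for the Hubbard
model. His quasichemical approximation \citep{G65} predicts a positive jump away
from $(g,\rho)=(0,1)$. \citet{MV87,MV88} expanded in powers of $g^2-1$ and summed
the series in one dimension, and \citet{KV02} extended their formulas to nonzero
magnetization. The series can also be summed in infinite dimension, where it
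reproduces Gutzwiller's approximation \citep{MV89}. In between, the available
information comes from simulation \citep{YS87} and from truncated expansions
\citep{BSG12}. The case $g=0$, which is a standard trial state for the $t$--$J$
model, has been disputed. \citet{A06,A08} argued that full projection drives the
quasiparticle weight to zero through an X-ray edge effect, whereas Monte Carlo
studies of doped projected states found positive weights \citep{NIL06,BI07}.
Theorem~\ref{thm:main} decides this question for the jump and for the overlap
\eqref{eq:weight}, at every doping and in every dimension. It concerns the wave
function itself, and makes no assertion about the ground state or the dynamics
of a Hamiltonian.

Our proof treats $g$ as a complex variable in \eqref{eq:state}. An observable is
\emph{local} if it is a fixed polynomial in the $c_{x\sigma}$ and
$c_{x\sigma}^\dagger$, and \emph{even} if all its monomials have even degree.
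Write $B_x$ for the translate of $B$ by $x$, and put
\[
 \mathcal G=\{\Ree g>0\}\cup\{|g|^2<t_0\}.
\]

\begin{theorem}[Analyticity and summable correlations]\label{thm:analytic}
For every local $A$, the functions $\omega_{g,L}(A)$ converge locally uniformly
on $\mathcal G$ to a holomorphic function $\omega_g(A)$. For even local $A,B$ and
compact $\mathcal K\subset\mathcal G$,
\begin{equation}\label{eq:summable}
 \limsup_{L\to\infty}\ \sup_{g\in\mathcal K}\ \sum_{x\in\Lambda}
 \big|\omega_{g,L}(AB_x)-\omega_{g,L}(A)\,\omega_{g,L}(B)\big|<\infty.
\end{equation}
\end{theorem}

In particular, a doped projected Fermi sea has no magnetic, charge or
superconducting long-range order, however small the doping.

A recent preprint \citep{LY26} places the zeros of the norm on the imaginary
$g$-axis, bounds the covariance of the defects, and uses the zeros near $g=0$ to
classify projected spin states. To reach $g=0$ we must show that the zeros stay a
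fixed distance from the origin. This is the content of the next result.

\begin{proposition}[Quasichemical inequality and gap in the zeros]\label{prop:gap}
Let $\Phi$ be any Slater determinant of plane waves on $\Lambda$ with
$r_\sigma N$ particles of spin $\sigma$, where $0<r_\sigma<1$, and put
$r=r_\up+r_\dn$. For every real $t\le1$ with $Z(t)\ne0$, the quantity
$\chi=Z'(t)/(NZ(t))$ satisfies
\begin{equation}\label{eq:quasi}
 \chi\,(1-r+t\chi)\le(r_\up-t\chi)(r_\dn-t\chi).
\end{equation}
All zeros of $Z$ lie in $(-\infty,-t_0(r_\up,r_\dn)]$.
\end{proposition}

For $t>0$, the product $t\chi$ is the density of doubly occupied sites, and
equality in \eqref{eq:quasi} is Gutzwiller's approximation. What matters here is
that the inequality persists for negative $t$, where it prevents $\chi$ from
reaching a pole. It comes from the Rayleigh inequality for stable polynomials
\citep{B07,BBL09} and translation invariance. \citet{C16} combined a correlation
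inequality with transitivity in a similar way for matchings at positive
activity. For related root bounds by the barrier method, see \citet{R17}.

The momentum distribution and the weight \eqref{eq:weight} are explicit
functions of the norm ratio
\begin{equation}\label{eq:ratio}
 R_{\sigma,L}(k,t)=\frac{Z^1(t)}{Z^0(t)},\qquad Z^i(t)=\ip{\Phi^i}{t^D\Phi^i}.
\end{equation}
Its limit turns out to be continuous across the Fermi surface.

\begin{proposition}[The limiting norm ratio]\label{prop:ratio}
Let $\Omega=\C\setminus(-\infty,-t_0]$. There is a continuous, nowhere vanishing
function $R_\sigma$ on $\T^d\times\Omega$, holomorphic in $t$, such that
\[
 \max_{k\in\Lambda^*}|R_{\sigma,L}(k,t)-R_\sigma(k,t)|\longrightarrow0
\]
locally uniformly on $\Omega$. For real $t\in(-t_0,1]$,
\begin{equation}\label{eq:ratiobound}
 \frac{t+t_0}{1+t_0}\le R_\sigma(k,t)\le\frac{1+t_0}{t+t_0}.
\end{equation}
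\end{proposition}

Hence the expansions of $R_\sigma^{\pm1}$ in powers of $g^2-1$ have radius of
convergence at least $1+t_0$. Below half filling they converge even at $g=0$.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:zerofree} proves a
zero-free result in the presence of quadratic sources, and Section~\ref{sec:gap}
proves Proposition~\ref{prop:gap}. Section~\ref{sec:taylor} computes limits of
Taylor coefficients at $g=1$. Sections~\ref{sec:limit} and~\ref{sec:ratio} deduce
the two theorems. Section~\ref{sec:half} evaluates the jump on the half-filled
square lattice, where \eqref{eq:lower} is an equality.

\section{Preliminaries}\label{sec:prelim}
\subsection{Slater determinants}
Let $\Phi$ be a normalized Slater determinant, and let $K$ be the orthogonal
projection of $\ell^2(\Lambda)\otimes\C^2$ onto its occupied orbitals.
Determinants and inverses of compressions $KWK$ are taken on the range of $K$.
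For a diagonal matrix $W=\operatorname{diag}(w_{x\sigma})$, put
\[
 \widehat W=\prod_{x,\sigma}w_{x\sigma}^{\,n_{x\sigma}}.
\]
This operator is affine in each $w_{x\sigma}$, and it acts on a Slater
determinant by applying $W$ to every orbital. Each index $i=(x,\sigma)$ carries
two Majorana operators, $c_i+c_i^\dagger$ and $\ii(c_i^\dagger-c_i)$. List them
all as $\gamma_1,\ldots,\gamma_{4N}$. For $I\subset\{1,\ldots,4N\}$, let
$\gamma_I$ be the product of the $\gamma_a$, $a\in I$, in increasing order.

\begin{lemma}[Wick's rule for two determinants]\label{lem:wick}
We have $\ip{\Phi}{\widehat W\Phi}=\det(KWK)$. If this is nonzero, the functional
$\varphi_W(A)=\ip{\Phi}{A\widehat W\Phi}/\det(KWK)$ satisfies
\[
 \varphi_W(c_i^\dagger c_j)=Q_{ji},\qquad Q=WK(KWK)^{-1}K,\qquad
 \varphi_W(c_ic_j)=\varphi_W(c_i^\dagger c_j^\dagger)=0.
\]
For $|I|$ even, $\varphi_W(\gamma_I)=\Pf S_I$, where $S_I$ is the principal
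submatrix of the antisymmetric matrix
$S_{aa'}=\varphi_W(\gamma_a\gamma_{a'})-\delta_{aa'}$.
\end{lemma}
This is the generalized Wick theorem; see \citet{BB69}.

We call a half-plane \emph{central} if it is open and its boundary passes
through $0$. If all $w_{x\sigma}$ lie in one central half-plane, then so does
$\ip{f}{Wf}$ for every $f\ne0$. Consequently
\begin{equation}\label{eq:accretive}
 \det(KWK)\ne0.
\end{equation}

\subsection{Algebraic and analytic tools}
For $u,v\in\C$, let $T_x(u,v)$ be the diagonal operator equal to $1$, $(u+v)/2$
or $uv$ according as the site $x$ holds zero, one or two particles. Then
\begin{equation}\label{eq:T}
 T_x(1+s,1-s)=t^{D_x}\qquad\text{when }s^2=1-t.
\end{equation}
The next lemma is a contraction of the kind used by \citet{As70} and \citet{Ru71}.

\begin{lemma}[Contraction]\label{lem:contract}
Let $U$ be an open disk or half-plane, and let $u,v\in U$. Let $\mathcal L$ be a
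linear functional on operators such that $\mathcal L(\widehat W)\ne0$ whenever
all $w_{x\sigma}\in U$. Then for every $X\subset\Lambda$,
\[
 \mathcal L\Big(\prod_{x\in X}T_x(u,v)
 \prod_{x\notin X}w_{x\up}^{\,n_{x\up}}w_{x\dn}^{\,n_{x\dn}}\Big)\ne0
\]
whenever the remaining variables lie in $U$.
\end{lemma}
\begin{proof}
Add one site $x$ to $X$ at a time, keeping the other variables fixed in $U$.
Before this step, the expression is a polynomial
$p(w,w')=p_{00}+p_{10}w+p_{01}w'+p_{11}ww'$ in the two variables at $x$, with no
zero in $U^2$. After the step it equals
\[
 f(u,v)=p_{00}+(p_{10}+p_{01})\frac{u+v}2+p_{11}uv.
\]
Walsh's coincidence theorem \citep[Section~3.4]{RS02} says that a symmetric
polynomial which is affine in each variable takes the same values on $U^2$ as on
its diagonal. So $f(u,v)=f(\zeta,\zeta)=p(\zeta,\zeta)\ne0$ for some $\zeta\in U$.
\end{proof}

\begin{lemma}[A sum of Pfaffians]\label{lem:pf}
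For antisymmetric matrices $J,S$ of the same size,
\[
 \Big(\sum_{|I|\ \mathrm{even}}\Pf J_I\,\Pf S_I\Big)^2=\det(1-JS).
\]
\end{lemma}
\begin{proof}
The right side is the determinant of the antisymmetric matrix
$\left(\begin{smallmatrix}J&1\\-1&-S\end{smallmatrix}\right)$. Order its indices as
$1,1',2,2',\ldots$. By the expansion of the Pfaffian of a sum
\citep[Lemma~4.2]{S90}, its Pfaffian is the sum over $I$ of the Pfaffians of
$J\oplus(-S)$ restricted to $I\cup I'$. Terms with $|I|$ odd vanish. For $|I|$
even, moving $I$ in front of $I'$ gives a sign $(-1)^{|I|/2}$, which cancels the
sign in $\Pf(-S_I)=(-1)^{|I|/2}\Pf S_I$.
\end{proof}

\begin{lemma}[Convergence from Taylor coefficients]\label{lem:vitali}
Let $\mathcal O\subset\C$ be open and connected. Suppose that on each relatively
compact open subset, the functions $f_L$ are holomorphic and uniformly bounded
for all large $L$. If all their Taylor coefficients at one point converge, then
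$f_L$ converges locally uniformly on $\mathcal O$.
\end{lemma}
This follows from Montel's theorem and the identity theorem.

\begin{lemma}[Crossing the imaginary axis]\label{lem:cross}
Let $f$ be holomorphic near $\{|g|\le a\}$, and let $p$ be a positive integer.
If $|\Ree g|^p|f(g)|\le M$ on $|g|=a$, then
\[
 |f(g)|\le\frac{(2a)^pM}{(a^2-|g|^2)^p},\qquad |g|<a.
\]
\end{lemma}
\begin{proof}
On the circle, $|g^2+a^2|=|g|\,|g+\bar g|=2a|\Ree g|$. Apply the maximum
principle to $(g^2+a^2)^pf(g)$.
\end{proof}

\section{Zero-free regions with quadratic sources}\label{sec:zerofree}
In this section $\Phi$ is an arbitrary normalized Slater determinant. For
$\Ree g\ne0$, put
\begin{equation}\label{eq:eps}
 \eta(g)=\frac{(\Ree g)^2}{2(2+|g|^2)^2}\in(0,1),\qquad
 \varepsilon(g)=\frac{\eta(g)}{11}.
\end{equation}

\begin{lemma}[A disk avoiding the origin]\label{lem:disk}
Let $\Ree g\ne0$, $t=g^2$ and $s^2=1-t$. There is $c\ne0$ such that both $1+s$ and
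$1-s$ lie in $U=\{w:|w/c-1|<\theta\}$, where $\theta=\sqrt{1-\eta(g)}$.
\end{lemma}
\begin{proof}
Write $u=1+s$ and $v=1-s$, so that $uv=t\ne0$ and $\Ree(u\bar v)=1-|1-t|$. If
$2\alpha\in[0,\pi]$ is the angle between $u$ and $v$, then
\[
 2|t|\cos^2\alpha=1+|t|-|1-t|=\frac{4(\Ree g)^2}{1+|t|+|1-t|}
 \ge\frac{2(\Ree g)^2}{1+|t|}.
\]
Let $M=\max\{|u|,|v|\}$. Then $M^2\le|u|^2+|v|^2\le2(2+|t|)$. Take $c$ on the
bisector of the angle, with $|c|=M/\cos\alpha$. For $w\in\{u,v\}$,
\[
 |w-c|^2=|c|^2-2M|w|+|w|^2\le|c|^2-M|w|\le|c|^2-|t|.
\]
Finally, $|t|/|c|^2=|t|\cos^2\alpha/M^2>\eta(g)$.
\end{proof}

For a complex antisymmetric $4N\times4N$ matrix $J$, define
\[
 \mathcal E(J)=\sum_{|I|\ \mathrm{even}}\Pf(J_I)\,\gamma_I,\qquad
 Z(t,J)=\ip{\Phi}{\mathcal E(J)\,t^D\Phi}.
\]
Then $Z(t,0)=Z(t)$. Matrix norms below are operator norms.

\begin{proposition}[Zero-free ball of sources]\label{prop:sources}
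If $\Ree g\ne0$ and $\|J\|<\varepsilon(g)$, then $Z(g^2,J)\ne0$. In particular,
$Z(t)$ has no zeros outside $(-\infty,0]$.
\end{proposition}
The last assertion is the Lee--Yang property discussed in \citet{LY26}. The
sources are what give access to general observables.

\begin{proof}
Take $U$ from Lemma~\ref{lem:disk}, and let all $w_{x\sigma}\in U$. Since
$\|W/c-1\|<\theta$, the compression $KWK$ is invertible and
\[
 \|Q\|\le\frac{1+\theta}{1-\theta}\le\frac4{\eta(g)}.
\]
For $y\in\C^{4N}$ we can write $\sum_ay_a\gamma_a=\sum_i(f_ic_i^\dagger+f_i'c_i)$
with $\|f\|^2+\|f'\|^2=2\|y\|^2$. The only nonzero two-point functions of
$\varphi_W$ are entries of $Q$ and of $1-Q$. Hence the matrix
$(\varphi_W(\gamma_a\gamma_{a'}))$ has norm at most $2(1+\|Q\|)$, and
\[
 \|S\|\le3+2\|Q\|\le1/\varepsilon(g).
\]
Thus $\|JS\|<1$. Lemmas~\ref{lem:wick} and~\ref{lem:pf} give
\[
 \ip{\Phi}{\mathcal E(J)\widehat W\Phi}^2=\det(KWK)^2\det(1-JS)\ne0.
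\]
Now apply Lemma~\ref{lem:contract} with $X=\Lambda$, and use \eqref{eq:T}.
\end{proof}

\section{The gap at full projection}\label{sec:gap}
\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Fix a real $t\le1$ and a site $x$. Removing the Gutzwiller factor at $x$ gives a
polynomial with real coefficients,
\[
 p(w,w')=\ip{\Phi}{w^{n_{x\up}}(w')^{n_{x\dn}}\,t^{D-D_x}\Phi}
 =p_{00}+p_{10}w+p_{01}w'+p_{11}ww'.
\]
We claim that
\begin{equation}\label{eq:rayleigh}
 p_{00}p_{11}\le p_{10}p_{01}.
\end{equation}
Let $H$ be the open upper half-plane. The number $s=\sqrt{1-t}$ is real, so
$u=1+s+\ii h$ and $v=1-s+\ii h$ lie in $H$ for $h>0$. By \eqref{eq:accretive} and
Lemma~\ref{lem:contract} with $X=\Lambda\setminus\{x\}$, we obtain polynomials
without zeros in $H^2$. They converge to $p$ as $h\downarrow0$. By Hurwitz's
theorem, either $p\equiv0$ or $p$ has no zero in $H^2$. If \eqref{eq:rayleigh}
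failed, then $p_{01}+p_{11}\ii\ne0$, and $p(\ii,w')$ would vanish at
\[
 w'=-\frac{p_{00}+p_{10}\ii}{p_{01}+p_{11}\ii},\qquad
 \Imm w'=\frac{p_{00}p_{11}-p_{10}p_{01}}{p_{01}^2+p_{11}^2}>0.
\]
This proves the claim.

The vector $\Phi$ is an eigenvector of the translations and of both particle
numbers. Therefore
\begin{gather*}
 Z=p_{00}+p_{10}+p_{01}+tp_{11},\qquad Z'=Np_{11},\\
 p_{10}+tp_{11}=r_\up Z,\qquad p_{01}+tp_{11}=r_\dn Z.
\end{gather*}
When $Z(t)\ne0$, these relations give
\[
 (p_{00},p_{10},p_{01},p_{11})
 =Z\cdot(1-r+t\chi,\ r_\up-t\chi,\ r_\dn-t\chi,\ \chi),
\]
and \eqref{eq:rayleigh} becomes \eqref{eq:quasi}.

By Proposition~\ref{prop:sources}, the zeros of $Z$ are real and nonpositive.
This proves the last assertion when $r\ge1$. Assume that $\delta=1-r>0$, and let
$\kappa,t_0$ be given by \eqref{eq:kappa} for the densities $r_\up,r_\dn$.
Rearranging \eqref{eq:quasi} yields
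\begin{equation}\label{eq:quadratic}
 t(1-t)\chi^2+(\delta+tr)\chi-r_\up r_\dn\le0.
\end{equation}
The discriminant of this quadratic factors as
\begin{align*}
 \Delta(t)&=(\delta+tr)^2+4t(1-t)r_\up r_\dn
 =\big(1-(1-t)\lambda_+\big)\big(1-(1-t)\lambda_-\big),\\
 \lambda_\pm&=\Big(\sqrt{r_\up(1-r_\dn)}\pm\sqrt{r_\dn(1-r_\up)}\Big)^2.
\end{align*}
Since $0\le\lambda_-\le\lambda_+=1-\kappa=1/(1+t_0)$, we have $\Delta(t)>0$ on
$(-t_0,1]$.

Suppose that the largest zero $t_*$ of $Z$ lies in $(-t_0,0]$. Then $\chi$ is
positive and continuous on $(t_*,1]$, and $\chi\to+\infty$ as $t\downarrow t_*$.
For $0<t<1$, inequality \eqref{eq:quadratic} gives $\chi\le r_\up r_\dn/\delta$.
Hence $t_*<0$. On $(t_*,0]$ define
\[
 y(t)=2t(1-t)\chi(t)+\delta+tr.
\]
Multiplying \eqref{eq:quadratic} by $4t(1-t)\le0$ gives $y(t)^2\ge\Delta(t)>0$.
But $y$ is continuous, $y(0)=\delta>0$, and $y(t)\to-\infty$ as
$t\downarrow t_*$. This is a contradiction.
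\end{proof}

\section{Taylor coefficients at $g=1$}\label{sec:taylor}
We return to the Fermi seas $F_\up,F_\dn$, and write
\[
 \phi_{t,L}(B)=\frac{\ip{\Phi}{B\,t^D\Phi}}{Z(t)}.
\]
The expansion below is the linked-cluster expansion used by \citet{MV88}, in the
variable $h=\log t$. We need it only one order at a time.

\begin{lemma}[Limits of Taylor coefficients]\label{lem:taylor}
Fix $j\ge0$.
\begin{enumerate}
\item[(i)] For every local $B$, the derivative $\partial_h^j\phi_{e^h,L}(B)|_{h=0}$
converges as $L\to\infty$.
\item[(ii)] There is a continuous function $a_{\sigma,j}$ on $\T^d$ such that
\[
 \max_{k\in\Lambda^*}\Big|\partial_h^j\log R_{\sigma,L}(k,e^h)\big|_{h=0}
 -a_{\sigma,j}(k)\Big|\longrightarrow0.
\]
It depends on the Fermi seas only up to sets of measure zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may take $B$ to be a monomial with equally many creation and annihilation
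operators of each spin, since other monomials have expectation zero. Expand
$\ip{\Phi}{BD_{x_1}\cdots D_{x_j}\Phi}$ by Wick's rule. A pairing of
$c^\dagger_{x\sigma}$ with $c_{y\sigma}$ contributes
\[
 \frac1N\sum_{k\in\Lambda^*}f(k)e^{\ii k\cdot(y-x)},
\]
where $f=\mathbf1_{F_\sigma}$ if the creation operator stands on the left, and
$f=1-\mathbf1_{F_\sigma}$ otherwise. Regard it as a directed edge of spin $\sigma$
in a graph with vertices $B,D_{x_1},\ldots,D_{x_j}$. At each vertex the indegree
and outdegree of each spin agree. By the exponential formula, division by $Z$
leaves exactly the connected graphs in the $j$th derivative. There are finitely
many of them, and they do not depend on $L$.

Summation over $x_1,\ldots,x_j$ gives a factor $N^j$ and forces the edge momenta
$(k_e)$ to form a circulation. A circulation is determined by its values
$p=(p_1,\ldots,p_m)$ on the edges outside a spanning tree, through integer linear
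forms $k_e=\ell_e(p)$. Every edge lies on a directed cycle. So each $\ell_e$ takes
the value $1$ on $\Z^m$. The graph has $j+m$ edges, and its value is therefore
\[
 \pm\frac1{N^m}\sum_{p\in(\Lambda^*)^m}\psi(p)\prod_ef_e(\ell_e(p)),
\]
where $\psi$ is a fixed character that records the positions in $B$.
A nonzero integer form maps Haar measure to Haar measure. The summand is thus
bounded and continuous off a null set, and the Riemann sums converge.

(ii) The case $j=0$ is trivial. For $j\ge1$, the same expansion writes
$\partial_h^j\log Z(e^h)|_{h=0}$ as a sum, over connected graphs on the vertices
$D_{x_1},\ldots,D_{x_j}$, of terms
\begin{equation}\label{eq:vacuum}
 \pm N\cdot\frac1{N^m}\sum_{p\in(\Lambda^*)^m}\prod_ef_e(\ell_e(p)),\qquad m=j+1.
\end{equation}
This holds for any set of occupied plane waves. We must find the change in
\eqref{eq:vacuum} when the occupation of $(k,\sigma)$ goes from $0$ to $1$.

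Call two edges equivalent if their forms are proportional. The indicator of the
edges of a given spin is a circulation. Evaluating the forms on it shows that
equivalent edges have the same spin and the same form. For a class $q$, call
these $\sigma_q$ and $\ell_q$. The product of the $f_e$ over $q$ is a function
$H_q:\{0,1\}\to\{0,1\}$ of the occupation of $(\ell_q(p),\sigma_q)$.

The fraction of $p$ with $\ell_q(p)=k$ is $1/N$. The forms of distinct classes are
linearly independent, so the fraction with $\ell_q(p)=\ell_{q'}(p)=k$ is
$O(N^{-2})$, uniformly in $k$. Up to an error $O(1/N)$, the change in
\eqref{eq:vacuum} is therefore
\begin{equation}\label{eq:change}
 \pm\sum_{q:\,\sigma_q=\sigma}\big(H_q(1)-H_q(0)\big)\,
 \frac1{N^{m-1}}\sum_{p:\,\ell_q(p)=k}\ \prod_{q'\ne q}
 H_{q'}\big(\mathbf1_{F_{\sigma_{q'}}}(\ell_{q'}(p))\big).
\end{equation}

Fix $q$, and choose a basis of $\Z^m$ in which $\ell_q$ is the first coordinate.
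Then $p=(k,p')$, and $\ell_{q'}(p)=b_{q'}k+\ell'_{q'}(p')$ with $b_{q'}\in\Z$ and
$\ell'_{q'}\ne0$. Let $I(k)$ be the integral of the last product in
\eqref{eq:change} over $p'$, with respect to Haar measure. Let $\beta(a)$ be the
measure of the $a$-neighborhood of $\partial F_\up\cup\partial F_\dn$, so that
$\beta(a)\to0$ as $a\downarrow0$. Moving $(k,p')$ by at most $a$ leaves the product
unchanged unless some $\ell_{q'}(p)$ is within $Ca$ of these boundaries. For each
fixed $k$, this happens on a set of $p'$ of measure at most $C\beta(Ca)$, because
$\ell'_{q'}\ne0$. Hence
\[
 |I(k)-I(k')|\le C\beta(C|k-k'|),
\]
and the average in \eqref{eq:change} differs from $I(k)$ by at most
$C\beta(C/L)$. Summing over classes and graphs proves (ii).
\end{proof}

\section{The thermodynamic limit and its correlations}\label{sec:limit}
We first convert Proposition~\ref{prop:sources} into bounds that are uniform in
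the volume and blow up only polynomially at the imaginary axis.

\begin{lemma}[Bounds off the imaginary axis]\label{lem:apriori}
Let $A,B$ be even and local, and let $a>0$. There are a constant $C$ and a positive
integer $p$, independent of $L$, such that for $|g|\le a$ and $\Ree g\ne0$,
\[
 |\omega_{g,L}(A)|+\sum_{x\in\Lambda}
 \big|\omega_{g,L}(AB_x)-\omega_{g,L}(A)\,\omega_{g,L}(B)\big|
 \le C|\Ree g|^{-p}.
\]
\end{lemma}
\begin{proof}
Write $t=g^2$, $\phi=\phi_{t,L}$ and $\varepsilon=\varepsilon(g)$. We have
\begin{equation}\label{eq:conj}
 \omega_{g,L}(A)=\phi(g^DAg^{-D}).
\end{equation}
Conjugation by $g^D$ preserves products, supports and parity, and it commutes
with translations. It turns $A$ into a combination of even Majorana monomials
whose coefficients are fixed Laurent polynomials in $g$. As $|g|\ge|\Ree g|$, it
suffices to prove a bound $C\varepsilon^{-p}$ for $\phi$ and Majorana monomials.

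For an ordered pair $b=(i,i')$ of distinct Majorana indices, put
$\gamma_b=\gamma_i\gamma_{i'}$. Let $E_b$ be the matrix with entry $1$ at $(i,i')$,
entry $-1$ at $(i',i)$, and zeros elsewhere. Write $\partial_J$ for the derivative
in the direction $J$, and $\partial_b=\partial_{E_b}$. For disjoint pairs,
\[
 \partial_{b_1}\cdots\partial_{b_m}\mathcal E(0)=\gamma_{b_1}\cdots\gamma_{b_m}.
\]
By Proposition~\ref{prop:sources}, the function $V(J)=\log(Z(t,J)/Z(t))$ is
holomorphic on $\|J\|<\varepsilon$. The moment--cumulant formula reads
\begin{equation}\label{eq:moment}
 \phi(\gamma_{b_1}\cdots\gamma_{b_m})
 =\sum_{\pi}\prod_{P\in\pi}\Big(\prod_{l\in P}\partial_{b_l}\Big)V(0),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,m\}$.

A Pfaffian is affine in each entry above the diagonal. Thus
$Z(t,J+\zeta E_b)=Z(t,J)(1+\zeta\,\partial_bV(J))$. This is nonzero for
$\|J\|\le\varepsilon/2$ and $|\zeta|<\varepsilon/2$, so
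$|\partial_bV(J)|\le2/\varepsilon$ for such $J$. Cauchy's estimate now gives
\begin{equation}\label{eq:cumulant}
 |\partial_b\partial_{J_1}\cdots\partial_{J_m}V(0)|
 \le C_m\,\varepsilon^{-m-1}\prod_{l=1}^m\|J_l\|.
\end{equation}
Together with \eqref{eq:moment}, this bounds the expectation of every even
monomial.

For two monomials $A,B$, only a bounded number of translates $B_x$ share an index
with $A$, and these are covered by the bound just proved. For the other $x$,
formula \eqref{eq:moment} expresses $\phi(AB_x)-\phi(A)\phi(B_x)$ as a sum over
partitions with at least one block containing pairs from both $A$ and $B_x$. We
bound all blocks but one such block by \eqref{eq:cumulant}. It remains to bound
$\sum_x|v_x|$, where
\[
 v_x=\partial_{b_1}\cdots\partial_{b_m}
     \partial_{b_1'+x}\cdots\partial_{b_n'+x}V(0),\qquad m,n\ge1,
\]
and $b'+x$ denotes a translated pair.

Choose $|\xi_x|=1$ with $\xi_xv_x=|v_x|$. Take independent uniform signs
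$s_{l,x}$ for $2\le l\le n$ and $x\in\Lambda$, and set
\[
 J_1=\sum_x\xi_x\Big(\prod_{l=2}^ns_{l,x}\Big)E_{b_1'+x},\qquad
 J_l=\sum_xs_{l,x}E_{b_l'+x}\quad(l\ge2).
\]
Every row and column of these matrices has absolute sum at most $2$, so their
norms are at most $2$. Averaging over the signs keeps only the terms in which all
translations agree. Hence
\[
 \sum_x|v_x|=\E\,\partial_{b_1}\cdots\partial_{b_m}
 \partial_{J_1}\cdots\partial_{J_n}V(0)\le C\varepsilon^{-m-n}
\]
by \eqref{eq:cumulant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Monomials of odd degree have expectation zero, so we may take $A$ even. Let
$f_L(g)$ be either $\omega_{g,L}(A)$ or
\[
 \sum_x\xi_x\big(\omega_{g,L}(AB_x)-\omega_{g,L}(A)\,\omega_{g,L}(B)\big),
\]
where $|\xi_x|\le1$ are constants. By Lemma~\ref{lem:apriori}, $f_L$ is bounded on
compact subsets of $\{\Ree g>0\}$, uniformly in $L$ and $\xi$.

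Suppose that $\rho<1$ and $0<a^2<t_0$. The finite-volume densities converge to
$\rho_\up,\rho_\dn$. By Proposition~\ref{prop:gap}, $Z(g^2)$ has no zero in
$|g|\le a$ once $L$ is large, so $f_L$ is holomorphic near this disk.
Lemmas~\ref{lem:apriori} and~\ref{lem:cross} bound it on every smaller disk, again
uniformly in $L$ and $\xi$. We thus have uniform bounds on all compact subsets of
$\mathcal G$. Taking the supremum over $\xi$ proves \eqref{eq:summable}.

By \eqref{eq:conj} and Lemma~\ref{lem:taylor}(i), all Taylor coefficients of
$\omega_{g,L}(A)$ at $g=1$ converge. Since $\mathcal G$ is connected,
Lemma~\ref{lem:vitali} gives the holomorphic limit.
\end{proof}

\section{Norm ratios and completion of the proof}\label{sec:ratio}
\subsection{The limiting ratio}
\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
Both $\Phi^0$ and $\Phi^1$ are Slater determinants of plane waves, with densities
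within $1/N$ of those of $\Phi$. By Proposition~\ref{prop:gap}, there are
$t_L\ge0$, independent of $k$, such that $t_L\to t_0$ and neither $Z^0$ nor $Z^1$
vanishes on $\Omega_L=\C\setminus(-\infty,-t_L]$. Write $R=R_{\sigma,L}(k,\cdot)$.
Since $R(1)=1$, the function $R$ is positive on $(-t_L,\infty)$.

We claim that $R$ takes no negative value on $\Omega_L$. Only nonreal $t$ need be
considered. By Lemma~\ref{lem:disk}, some central half-plane $U$ contains
$1\pm\sqrt{1-t}$. It contains their midpoint $1$, and hence every $\lambda>0$. Let
$K_i$ be the projection belonging to $\Phi^i$, so that $P=K_1-K_0$ has rank one.
If all $w_{x\sigma}\in U$, the argument for \eqref{eq:accretive} shows that
\[
 \det(K_1WK_1)+\lambda\det(K_0WK_0)=\det\big(K_1(W+\lambda P)K_1\big)\ne0.
\]
The left side is a linear functional of $\widehat W$. Lemma~\ref{lem:contract}
gives $Z^1(t)+\lambda Z^0(t)\ne0$, which proves the claim.

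The principal logarithm of $R$ therefore maps $\Omega_L$ into the strip
$\{|\Imm\zeta|<\pi\}$. The function $\zeta_L(t)=\log((t+t_L)/(1+t_L))$ maps
$\Omega_L$ conformally onto this strip, and $\tanh(\zeta/4)$ maps the strip onto
the unit disk. Both $\log R$ and $\zeta_L$ vanish at $t=1$. By Schwarz's lemma,
\begin{equation}\label{eq:schwarz}
 \big|\tanh\big(\tfrac14\log R(t)\big)\big|
 \le\big|\tanh\big(\tfrac14\zeta_L(t)\big)\big|.
\end{equation}
So $\log R$ is bounded on compact subsets of $\Omega$, uniformly in $k$ and large
$L$. For real $t$, inequality \eqref{eq:schwarz} says that
$|\log R(t)|\le|\zeta_L(t)|$.

Let $k_L\in\Lambda^*$ converge to $k\in\T^d$. By Lemmas~\ref{lem:taylor}(ii)
and~\ref{lem:vitali}, $\log R_{\sigma,L}(k_L,\cdot)$ converges locally uniformly on
$\Omega$. The limit, denoted by $\log R_\sigma(k,\cdot)$, is determined by the
numbers $a_{\sigma,j}(k)$. It satisfies \eqref{eq:schwarz} with $t_0$ in place of
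$t_L$, which gives \eqref{eq:ratiobound}. Since each $a_{\sigma,j}$ is continuous,
another application of Lemma~\ref{lem:vitali} shows that $R_\sigma$ is jointly
continuous. The convergence holds along every convergent sequence $k_L$, so
compactness of $\T^d$ makes it uniform in $k$.
\end{proof}

\subsection{The momentum distribution}
The following identities have a diagrammatic counterpart in \citet{MV88}, and
they take the same form as the one-dimensional formulas of \citet{KV02} at the
Fermi points. At $g=0$, the resulting relation between the addition weight and
the momentum distribution was observed by \citet{Y05} and \citet{NIL06}.

\begin{lemma}[Exact finite-volume formulas]\label{lem:formulas}
Let $g>0$ and $R=R_{\sigma,L}(k,g^2)$. Put $m=1-(1-g^2)r'$, where $r'N$ is the
number of particles of the spin opposite to $\sigma$. Then
\begin{equation}\label{eq:formulas}
 z_{\sigma,L}(k)=\frac{R+2g+g^2/R}{(1+g)^2},\qquad
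 \omega_{g,L}(c^\dagger_{k\sigma}c_{k\sigma})
 =\frac{m-R}{(1+g)^2}+z_{\sigma,L}(k)\mathbf1_{F_\sigma}(k).
\end{equation}
\end{lemma}
\begin{proof}
Take $\sigma={\up}$ and write $e=e_k$. Expand the down-spin factor of $\Phi^i$ as
$\sum_Y\psi(Y)|Y\rangle$, where $Y\subset\Lambda$ and $|Y|=r'N$. On the component
$Y$, the operator $g^D$ multiplies every up-spin orbital by the function
$a=g^{\mathbf1_Y}$. Put $w=a^2$. Then
\[
 (1+g)a=w+g,\qquad \ip{e}{we}=m.
\]
In this proof, let $K_i$ project $\ell^2(\Lambda)$ onto the up-spin orbitals of
$\Phi^i$, and set
\[
 \Delta_i=\det(K_iwK_i),\qquad G_i=K_i(K_iwK_i)^{-1}K_i.
\]
The up-spin vector in the component $Y$ is a Slater determinant of squared norm
$\Delta_i$, and $aG_ia$ is the orthogonal projection onto its orbitals. Let $\E_i$
denote the average over $Y$ with probabilities $|\psi(Y)|^2\Delta_i/Z^i(g^2)$.
The Schur complement formula and Cramer's rule give
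\[
 \frac{\Delta_1}{\Delta_0}=\ip{e}{(w-wG_0w)e}=\frac1{\ip{e}{G_1e}},
\]
and hence
\[
 \E_0\ip{e}{(w-wG_0w)e}=R,\qquad \E_1\ip{e}{G_1e}=1/R.
\]
We also have $G_0e=0$ and $G_1we=e$. Therefore
\begin{align*}
 (1+g)^2\,\E_0\ip{e}{aG_0ae}&=\E_0\ip{e}{wG_0we}=m-R,\\
 (1+g)^2\,\E_1\ip{e}{aG_1ae}&=m+2g+g^2/R.
\end{align*}
After division by $(1+g)^2$, these are the occupation numbers for
$k\notin F_\up$ and $k\in F_\up$.

On the component $Y$, the vector $g^D\Phi^1$ is obtained from $g^D\Phi^0$ by
creating the orbital $ae$, up to a phase independent of $Y$. Up to this phase,
\begin{align*}
 \frac{\ip{g^D\Phi^1}{c^\dagger_{k\up}g^D\Phi^0}}{Z^0(g^2)}
 &=\E_0\ip{ae}{(1-aG_0a)e}\\
 &=\frac{\E_0\ip{e}{(1-wG_0)(w+g)e}}{1+g}=\frac{R+g}{1+g}.
\end{align*}
Squaring and dividing by $Z^1(g^2)/Z^0(g^2)=R$ gives the formula for
$z_{\sigma,L}$. It equals the difference of the two occupation numbers above.
\end{proof}

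\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis means that $g\in\mathcal G$ and $g^2\in\Omega$. The limit $\omega_g$
exists by Theorem~\ref{thm:analytic}, and it is a state because each
$\omega_{g,L}$ is. If $\rho<1$ and $L$ is large, Proposition~\ref{prop:gap} shows
that $Z^0(0)$ and $Z^1(0)$ are nonzero. Then \eqref{eq:formulas} extends to $g=0$
by continuity.

Write $R=R_\sigma(k,g^2)$, let $\rho'$ be the density of the opposite spin, and
define
\begin{equation}\label{eq:limitformulas}
 b_\sigma(k)=\frac{1-(1-g^2)\rho'-R}{(1+g)^2},\qquad
 z_\sigma(k)=\frac{R+2g+g^2/R}{(1+g)^2}.
\end{equation}
By Proposition~\ref{prop:ratio}, these functions are continuous and are the
uniform limits of the corresponding terms in \eqref{eq:formulas}. Translation
invariance gives
\[
 \omega_{g,L}(c^\dagger_{x\sigma}c_{y\sigma})
 =\frac1N\sum_{k\in\Lambda^*}e^{\ii k\cdot(y-x)}
 \omega_{g,L}(c^\dagger_{k\sigma}c_{k\sigma}),
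\]
and these Riemann sums converge to the stated integral.

Since $R+g^2/R\ge2g$, we have $z_\sigma\ge4g/(1+g)^2$. If $\kappa>0$, then
\eqref{eq:ratiobound} shows that both $R$ and $1/R$ are at least
$t_0/(1+t_0)=\kappa$. As $\kappa\le1$, this gives $z_\sigma\ge\kappa$.
\end{proof}

\section{The square lattice at half filling}\label{sec:half}
For the half-filled square lattice, symmetry determines the jump. The value agrees
with the one-dimensional result of \citet{MV88} and with Gutzwiller's
approximation. It shows that the term $4g/(1+g)^2$ in \eqref{eq:lower} is sharp,
and that no positive bound uniform in $g$ holds at $\rho=1$.

\begin{proposition}[The jump at half filling]
Let $d=2$ and $F_\up=F_\dn=F=\{\cos k_1+\cos k_2>0\}$. For $0<g\le1$ and
$k\in\partial F$,
\[
 R_\sigma(k,g^2)=g,\qquad z_\sigma(k)=\frac{4g}{(1+g)^2}.
\]
\end{proposition}
\begin{proof}
Take $L$ even, and let $Z_{A,B}$ be the polynomial $Z$ for occupied momentum sets
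$A,B\subset\Lambda^*$. Then $Z_{A,B}(t)=\E\,t^{|X\cap Y|}$, where $X,Y$ are
independent, $X$ has probabilities $|\det(e_k(x))_{k\in A,\,x\in X}|^2$, and $Y$ is
defined likewise from $B$. These laws do not change when $A$ or $B$ is translated.
Complementary minors of a unitary matrix have the same modulus, so
\[
 Z_{A,B}(t)=t^{|A|+|B|-N}Z_{A^c,B^c}(t).
\]
Complementation exchanges the roles of $\Phi^0$ and $\Phi^1$ in \eqref{eq:ratio}.
The ratios at $k$ for $F$ and for $F^c$ therefore have product $t$. Up to a null
set, $F^c=F+(\pi,\pi)$. Passing to the limit, and using the last assertion of
Lemma~\ref{lem:taylor}, we get
\[
 R_\sigma(k,t)\,R_\sigma(k+(\pi,\pi),t)=t.
\]
The boundary of $F$ consists of the lines $k_1\pm k_2=\pi\bmod2\pi$. On the first,
$k+(\pi,\pi)=(-k_2,-k_1)$, and on the second, $k+(\pi,\pi)=(k_2,k_1)$. Both maps
are lattice symmetries that preserve $F$, so the two factors are equal. They are
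positive at $t=g^2$, and hence equal $g$. Substitution in \eqref{eq:limitformulas}
gives $z_\sigma$.
\end{proof}

\begin{remark}[Full projection at half filling]
Theorem~\ref{thm:analytic} also cannot be extended to $(g,\rho)=(0,1)$. In one
dimension the spin correlations there decay like $(-1)^x/|x|$ \citep{GV87}, and on
the square lattice simulations indicate N\'eel order \citep{L11}. Our bounds
degenerate at this point. In particular, they do not decide whether the optimal
$g$ for the half-filled Hubbard model reaches zero at a finite coupling, a
question studied by \citet{DGV89}.
\end{remark}

\end{document}
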